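\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\udhl}{\mathrm{UDHL}}
\newcommand{\strong}{\mathrm{Str}}
\newcommand{\spl}{\mathrm{Sp}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfcf}{\mathbf{F}}
\newcommand{\bfcs}{\mathbf{S}}
\newcommand{\bfct}{\mathbf{T}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{{}^{\smallfrown}}

\begin{document}

\title{Optimal exponents for events indexed by products of trees}
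\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodos, Kanellopoulos and Tyros proved that if events of probability at least $\ee$ are indexed by the level product
of $d$ homogeneous trees, then on some vector strong subtree the probability of every $n$-fold intersection is
bounded below by a positive constant. Their constant involves a function of Ackermann type. We show that it can be
taken to be $\theta^{n^d}$ for any $\theta<\ee$, whatever the branching numbers. For one tree this is the optimal
bound $\theta^n$. In every dimension we identify the optimal exponent of each finite configuration as its Sidorenko
exponent. We also prove that, for $d\meg 2$, the density Halpern--L\"auchli numbers grow exponentially in the height
of the subtree and almost linearly in $1/\ee$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Any sequence of events of probability at least $\ee$ has, for each $\theta<\ee$, a subsequence in which every $n$
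events occur together with probability at least $\theta^n$. This paper is about the corresponding estimate when the
sequence is replaced by a product of trees.

Let $\bfct=(T_1,\dots,T_d)$ be a \emph{vector homogeneous tree}: each $T_i$ has one root, and each of its nodes has
$b_i\meg 2$ immediate successors. The \emph{level product} $\otimes\bfct$ is the union of the sets
$\otimes\bfct(n)=T_1(n)\times\dots\times T_d(n)$, where $T_i(n)$ is the $n$-th level of $T_i$. The role of
subsequences is played by the \emph{vector strong subtrees} of $\bfct$, which are recalled in \S 2.1.

Suppose that $\{A_\bft:\bft\in\otimes\bfct\}$ are events of probability at least $\ee$. P.~Dodos, V.~Kanellopoulos and
K.~Tyros \cite[Theorem 1.1]{DKT} found constants $c(b_1,\dots,b_d|n,\ee)>0$ and a vector strong subtree $\bfcs$ of
infinite height such that, for all $n$, any $n$ events indexed by $\otimes\bfcs$ have joint probability at least
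$c(b_1,\dots,b_d|n,\ee)$. These constants result from $d(2n-2)$ iterations of a function built from the density
Halpern--L\"auchli numbers, for which \cite{DKT2} gives bounds of Ackermann type in $d$. The problem of finding
reasonable estimates is posed in \cite{DKT}.

For $d=1$ the same authors \cite{DKT1} had obtained the bound $\theta^{q(b_1,n)}$, with $q(b_1,n)$ exponential in $n$,
and the bound $\theta^n$ for a special class of sets, which they call free. They left open whether the exponent can be
polynomial in $n$. We know of no later improvement of these estimates.

\subsection{The main results}

\subsubsection{The infinite case}

For a finite set $F\subseteq\otimes\bfct$ let $F(n)=F\cap\otimes\bfct(n)$ and
\begin{equation}
\beta(F)=\sum_{n}\prod_{i=1}^d|\pi_i(F(n))|,
\end{equation}
where $\pi_i$ is the $i$-th coordinate projection. Thus $|F|\mik\beta(F)\mik|F|^d$.

\begin{thm}\label{t1}
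Let $\bfct=(T_1,\dots,T_d)$ be a vector homogeneous tree and $0<\theta<\ee\mik 1$. Let
$\{A_\bft:\bft\in\otimes\bfct\}$ be events in a probability space $(\Omega,\Sigma,\mu)$, each of measure at least
$\ee$. Then $\bfct$ has a vector strong subtree $\bfcs$ of infinite height such that every nonempty finite
$F\subseteq\otimes\bfcs$ satisfies
\begin{equation}\label{e-box}
\mu\Big(\bigcap_{\bft\in F}A_\bft\Big)\meg\theta^{\beta(F)}\meg\theta^{|F|^d}.
\end{equation}
\end{thm}

So one can take $c(b_1,\dots,b_d|n,\ee)=\theta^{n^d}$. If every $F(n)$ is a Cartesian product, then $\beta(F)=|F|$,
and independent events show that the exponent is best possible. This covers the level products of all finite vector
strong subtrees. When $d=1$ it covers every $F$, which settles the question of \cite{DKT1}.

For other sets the best exponent is a parameter from extremal hypergraph theory. By a \emph{hypergraph} we mean a
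subset $H$ of a product $V_1\times\dots\times V_d$ of finite sets, its \emph{vertex classes}, which are regarded as
disjoint. If $G\subseteq Y_1\times\dots\times Y_d$ is another hypergraph, let $\dens(G)=|G|/\prod_i|Y_i|$, and let
$t(H,G)$ be the probability that independent uniformly random maps $V_i\to Y_i$ send $H$ into $G$. The
\emph{Sidorenko exponent} $s(H)$ of a nonempty $H$ is the least $s$ such that
\begin{equation}
t(H,G)\meg\dens(G)^s\quad\text{for every hypergraph }G.
\end{equation}
This is the partite form of the exponent studied in \cite{CLS,Lee,NS}. A finite $F\subseteq\otimes\bfct$ is a
hypergraph with vertex classes $\pi_i(F)$, and $|F|\mik s(F)\mik\beta(F)$.

\begin{thm}\label{t2}
Let $\psi:\nn\to[1,\infty)$ tend to infinity, however slowly. The subtree $\bfcs$ in Theorem \ref{t1} can be chosen so
that every nonempty finite $F\subseteq\otimes\bfcs$ also satisfies
\begin{equation}
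\mu\Big(\bigcap_{\bft\in F}A_\bft\Big)\meg\theta^{\psi(|F|)\,s(F)}.
\end{equation}
In particular, the bound $\theta^{s(F)}$ can be achieved for all sets $F$ up to any size given in advance.
\end{thm}

No smaller exponent works for any configuration.

\begin{prop}\label{p3}
Let $H$ be a nonempty hypergraph and $0<\sigma<s(H)$. For all sufficiently small $\ee>0$ and every
$\bfct=(T_1,\dots,T_d)$ there are events $\{A_\bft:\bft\in\otimes\bfct\}$ of measure at least $\ee$ such that
$\mu(\bigcap_{\bft\in F}A_\bft)\mik\ee^\sigma$ for every copy $F$ of $H$ in $\otimes\bfct$.
\end{prop}

Every hypergraph has a copy in every infinite level product. Let $s_d(n)$ be the largest Sidorenko exponent of a
hypergraph with $n$ edges. It follows that, for fixed $n$, the best possible value of $c(b_1,\dots,b_d|n,\ee)$ is
\begin{equation}
\ee^{s_d(n)+o(1)}\qquad(\ee\to 0).
\end{equation}
We have $s_1(n)=n$, and $n\mik s_d(n)\mik 2n^{d-1}$ for $d\meg 2$ (Lemma \ref{l-cfs}). The estimate $\theta^n$ for all
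$n$ is equivalent to the $d$-partite Sidorenko inequality. It therefore fails for $d\meg 3$ (see \cite{CLS}), and the
counterexample announced in \cite{OAI} makes it fail for $d=2$ too. We do not know whether $\psi$ can be removed from
Theorem \ref{t2} when $d\meg 2$.

\subsubsection{The finite case}

Throughout the paper we write
\begin{equation}
B=\prod_{i=1}^d b_i,\qquad \kappa=\prod_{i=1}^d\frac{b_i!}{b_i^{b_i}},\qquad \nu_k=1+B+\dots+B^{k-1}.
\end{equation}
Note that $\nu_k$ is the size of a level product of height $k$. For $k\meg 1$ and $0<\ee\mik 1$ set
\begin{equation}\label{e-N}
N(b_1,\dots,b_d|k,\ee)=\lceil 2x\ln x\rceil,\quad\text{where } x=\frac{8\nu_k}{\kappa\ee}.
\end{equation}

\begin{thm}\label{t4}
Let $L\subseteq\nn$ have $N=N(b_1,\dots,b_d|k,\ee)$ elements, and let $\{A_\bft:\bft\in\otimes\bfct\}$ be events such that
\begin{equation}
\ave_{n\in L}\,\ave_{\bft\in\otimes\bfct(n)}\,\mu(A_\bft)\meg\ee.
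\end{equation}
Then there is a $k$-element set $L'\subseteq L$ such that the average of $\mu(\bigcap_{\bft\in\otimes\bfcs}A_\bft)$,
over all vector strong subtrees $\bfcs$ with level set $L'$, is at least $N^{-\nu_k}$.
\end{thm}

For fixed $k$ and $b_1,\dots,b_d$ we have $N=O(\ee^{-1}\ln(2/\ee))$. Hence $N^{-\nu_k}$ is within a logarithmic power of
$\ee^{\nu_k}$, the value for independent events. The case $k=2$ is a nearly optimal form of
\cite[Proposition 1.2]{DKT}.

\subsection{Consequences}

The number $\udhl(b_1,\dots,b_d|k,\ee)$ of \cite{DKT2} is the least $N$ such that every $D\subseteq\otimes\bfct$ having
density at least $\ee$ on $N$ or more levels contains the level product of a vector strong subtree of height $k$. It
is the finite counterpart of the density Halpern--L\"auchli theorem \cite{DKK}.

\begin{cor}\label{c5}
We have
\begin{equation}
\udhl(b_1,\dots,b_d|k,\ee)\mik N(b_1,\dots,b_d|k,\ee)=O_{b_1,\dots,b_d}\Big(\frac{B^k}{\ee}\Big(k+\ln\frac1\ee\Big)\Big).
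\end{equation}
Conversely, if $d,k\meg 2$, $\ee\mik 1/2$ and $b=\max_i b_i$, then
\begin{equation}\label{e-lower}
\udhl(b_1,\dots,b_d|k,\ee)\meg\max\Big\{\frac{(B/b)^{k-1}}{8\ln B},\ \frac1{2\ee}\Big\}.
\end{equation}
\end{cor}

Thus the growth in $k$ is exponential for $d\meg 2$, although we do not determine the base. For $d=1$ the linear
dependence on $k$ proved by J.~Pach, J.~Solymosi and G.~Tardos \cite{PST} is better than ours.

We also obtain polynomial bounds in the second main result of \cite{DKT}, its Theorem 1.5.

\begin{cor}\label{c6}
Let $W$ be a homogeneous tree with branching number $b_{d+1}$, let $N=N(b_1,\dots,b_{d+1}|2,\ee)$, and let
$\ell_0<\dots<\ell_{N-1}$ be in $\nn$. Suppose that for each $n<N$ and $\bft\in\otimes\bfct(n)$ we are given a subset
$D(\bft)$ of $W(\ell_n)$ of density at least $\ee$. Then there are a vector strong subtree $\bfcf$ of height $2$ of the
first $N$ levels of $\bfct$ and a node $w\in D(\bfcf(0))$ such that $\bigcap_{\bft\in\otimes\bfcf(1)}D(\bft)$ has density
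at least $N^{-(Bb_{d+1}+1)}$ relative to each immediate successor of $w$.
\end{cor}

\subsection{Organization of the paper}

After the preliminaries in \S 2, we describe in \S 3 the laws that are invariant under passing to vector strong
subtrees. Theorems \ref{t1} and \ref{t2} and Proposition \ref{p3} are proved in \S 4. The finite results are proved in
\S 5, which does not depend on \S 3 or \S 4.

Both parts rest on the observation that the density of a complete $d$-partite hypergraph, computed above a random
node, increases with the level of that node. Telescoping quantities of this kind over dyadic cubes is a technique
from the work of V.~Kova\v{c} \cite{Ko} on entangled multilinear forms; see also \cite{St}. The formula in \S 3 is an
analogue for trees of the theorems of de Finetti, Ryll-Nardzewski and Aldous--Hoover (see \cite{Ka}), though it does
not use them. From \cite{DKT} we borrow the use of Milliken's theorem and the device of moving in parallel above all
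nodes of a level. Building subtrees from the leaves to the root, as in \S 5, goes back to \cite{PST}.

\section{Background material}

\subsection{Trees and embeddings}

We write $\nn=\{0,1,\dots\}$ and use $\ave$ for expectations and uniform averages. We may assume that $T_i$ is the set
of finite words over $\{0,\dots,b_i-1\}$, ordered by extension. Concatenation is written $t\con u$, and $T_i(n|a)$
is the set of words of length $n$ extending $a$. We put $\Lambda_h=\bigcup_{n<h}\otimes\bfct(n)$. For
$F\subseteq\otimes\bfct$ we put $F_{<h}=F\cap\Lambda_h$.

A \emph{strong subtree} of $T_i$ with \emph{level set} $\{\ell_0<\ell_1<\cdots\}$, finite or infinite, is obtained as
follows. Choose a root in $T_i(\ell_0)$. For each chosen $t\in T_i(\ell_j)$, where $\ell_j$ is not the last level, and
each $p<b_i$, choose one node in $T_i(\ell_{j+1}|t\con p)$. The \emph{height} is the size of the level set. A
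\emph{vector strong subtree} is a tuple $\bfcs=(S_1,\dots,S_d)$ of strong subtrees with the same level set. Its root is
denoted by $\bfcs(0)$.

An \emph{embedding} is a tuple $\iota$ of maps $\iota_i:T_i\to T_i$ for which there are $\ell_0<\ell_1<\cdots$ such that
$\iota_i(T_i(n))\subseteq T_i(\ell_n)$ and $\iota_i(t\con p)$ extends $\iota_i(t)\con p$. It acts coordinatewise on
$\otimes\bfct$ and preserves $|F|$, $\beta(F)$ and $s(F)$. The images of embeddings are exactly the vector strong
subtrees of infinite height. A \emph{$k$-embedding} is an embedding that fixes all words of length less than $k$.
Compositions of $k$-embeddings are $k$-embeddings.

\subsection{Milliken's theorem}

We use the following form of the theorem of K.~Milliken \cite{Mi}; see \cite[Theorem 2.2]{DKT}.

\begin{thm}\label{t-mil}
Let $k<h$. Color the $k$-embeddings with finitely many colors, so that the color of each depends only on its
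restriction to $\Lambda_h$. Then there is a $k$-embedding $\iota$ such that $\iota\circ\iota'$ has the same color for
all $k$-embeddings $\iota'$.
\end{thm}

\subsection{Hypergraph inequalities}

A \emph{box} is a nonempty hypergraph of the form $V_1\times\dots\times V_d$. The next lemma is the well-known
H\"older inequality for boxes (compare \cite{Ha}).

\begin{lem}\label{l-holder}
Let $K=V_1\times\dots\times V_d$ be a box and let $G_\bfv\subseteq Y_1\times\dots\times Y_d$ for $\bfv\in K$. For all $i$
and $v\in V_i$ choose $y_v\in Y_i$ uniformly and independently. Then
\begin{equation}\label{e-holder}
\Pr\big((y_{v_1},\dots,y_{v_d})\in G_\bfv\text{ for all }\bfv\in K\big)\mik\prod_{\bfv\in K}t(K,G_\bfv)^{1/|K|}.
\end{equation}
In particular, $t(K,G)\meg\dens(G)^{|K|}$ for every $G$.
\end{lem}

\begin{proof}
Averaging first over the variables of the first class writes the left side as $\ave\prod_{v\in V_1}f_v$, where
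$f_v\meg 0$ depends on the remaining variables. By H\"older's inequality this is at most
$\prod_v(\ave f_v^{|V_1|})^{1/|V_1|}$. Now $\ave f_v^{|V_1|}$ is the left side of \eqref{e-holder} with each $G_\bfv$
replaced by $G_{(v,v_2,\dots,v_d)}$. Repeating this for the other classes gives \eqref{e-holder}. For the last
assertion, let one of the $G_\bfv$ be $G$ and let the others be the whole product.
\end{proof}

The density $t(\cdot,G)$ is multiplicative over vertex-disjoint unions and decreases when edges are added. So Lemma
\ref{l-holder} gives $s(F)\mik\beta(F)$. A large random $G$ shows that $s(H)\meg|H|$.

The following lemma is needed only for the remarks after Proposition \ref{p3}. For $d=2$ it is due to D.~Conlon,
J.~Fox and B.~Sudakov \cite{CFS}, and a bound of the same type for larger $d$ is in \cite{Lee}. Since our
homomorphisms respect the vertex classes, we include the standard entropy argument (compare \cite{LS}).

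\begin{lem}\label{l-cfs}
If $d\meg 2$ and $H$ has $n\meg 1$ edges, then $s(H)\mik 2n^{d-1}$.
\end{lem}

\begin{proof}
We may discard isolated vertices. Let $d=2$ and $\ell=\ln(1/\dens(G))<\infty$, and write $\mathrm{D}$ for relative
entropy with respect to the uniform measure. Choose $y$ and $(x_u)_{u\in V_1}$ so that each $(x_u,y)$ is a uniform edge
of $G$ and the $x_u$ are independent given $y$. The chain rule gives $\mathrm{D}(y,(x_u)_{u\in U})\mik|U|\ell$ for
nonempty $U\subseteq V_1$. Given all the $x_u$, sample independently for each $v\in V_2$ a point $y_v$ from the
conditional law of $y$ given $(x_u)_{(u,v)\in H}$. The resulting random map sends $H$ into $G$, and its relative
entropy is at most $(|V_1|+|H|)\ell\mik 2n\ell$. Hence $t(H,G)\meg\dens(G)^{2n}$.

For $d>2$, let $H'$ be the projection of $H$ to $V_1\times V_2$. Map $V_3,\dots,V_d$ at random, and let $G'$ consist of
the pairs in $Y_1\times Y_2$ that form an edge of $G$ with the image of every element of $V_3\times\dots\times V_d$. Then
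$t(H,G)\meg\ave\,t(H',G')\meg(\ave\,\dens(G'))^{2n}$, and $\ave\,\dens(G')\meg\dens(G)^{n^{d-2}}$ by Lemma \ref{l-holder}.
\end{proof}

\section{Stationary laws}

A \emph{law} is a Borel probability measure $P$ on $\{0,1\}^{\otimes\bfct}$. We denote the coordinate functions by
$X_\bft$, and for finite $F$ we write
\[ X_F=\prod_{\bft\in F}X_\bft,\qquad P[F]=\ave_P X_F. \]
The numbers $P[F]$ determine $P$, and the space of laws is sequentially compact under convergence of all these
numbers. For an embedding $\iota$, the law $P^\iota$ is defined by $P^\iota[F]=P[\iota(F)]$. We call $P$
\emph{$k$-stationary} if $P^\iota=P$ for every $k$-embedding $\iota$.

\subsection{Passing to a limit}

\begin{lem}\label{l-limit}
For every law $P$ and every $k\in\nn$ there is a $k$-stationary law $Q$ with the following property. For all $h$ and
$\eta>0$ there is a $k$-embedding $\iota$ such that $|P^\iota[\iota'(F)]-Q[F]|<\eta$ for all $k$-embeddings $\iota'$ and
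all $F\subseteq\Lambda_h$.
\end{lem}

\begin{proof}
For $h>k$, Theorem \ref{t-mil} gives a $k$-embedding $\iota_h$ such that
\[ \big|P^{\iota_h}[\iota'(F)]-P^{\iota_h}[F]\big|\mik 1/h \]
for all $k$-embeddings $\iota'$ and all $F\subseteq\Lambda_h$. Any subsequential limit $Q$ of $(P^{\iota_h})$ is as required.
\end{proof}

We call such a $Q$ a \emph{$k$-limit} of $P$.

\subsection{Marked hypergraphs}

For the rest of this section fix $k\in\nn$ and a $k$-stationary law $Q$. A \emph{marked hypergraph} is a hypergraph
$H\subseteq V_1\times\dots\times V_d$ in which each $v\in V_i$ carries a \emph{mark} $c(v)\in T_i(k)$. A subset of
$\otimes\bfct(j)$, where $j\meg k$, is marked by letting $c(v)$ be the initial segment of $v$ of length $k$. For
$n\meg k$ define the random variable
\begin{equation}\label{e-tau}
\tau^n_H=\ave_{(x_v)}\prod_{\bfv\in H}X_{(x_{v_1},\dots,x_{v_d})},
\end{equation}
where the nodes $x_v\in T_i(n|c(v))$, $v\in V_i$, are uniform and independent. It depends only on the isomorphism type
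of the marked hypergraph $H$, and there are countably many types. So we may fix an infinite set $M\subseteq\nn$ such
that, for every $H$,
\[ \tau^n_H\to\Phi_H\quad\text{weakly in $L^2(Q)$ as $n\to\infty$ in $M$.} \]
Here $0\mik\Phi_H\mik 1$ and $\Phi_\varnothing=1$. Since norm-closed convex sets are weakly closed, we have the following.

\begin{fact}\label{f-convex}
If $(\tau^n_{H_1},\dots,\tau^n_{H_r})$ takes values in a fixed closed convex set for all $n$, then
$(\Phi_{H_1},\dots,\Phi_{H_r})$ lies in that set almost surely.
\end{fact}

The key lemma says that, far up the tree, the position of a vertex matters only through its mark.

\begin{lem}\label{l-forget}
Let $j\meg k$ and $H\subseteq\otimes\bfct(j)$. For $n\meg j$ define $\widetilde\tau^n_H$ as in \eqref{e-tau}, but with
$x_v$ uniform in $T_i(n|v)$. Then $\ave_Q|\widetilde\tau^n_H-\tau^n_H|\to 0$ as $n\to\infty$.
\end{lem}

\begin{proof}
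Assume $H\neq\varnothing$ and let $V_i=\pi_i(H)$.

\emph{Step 1: reduction to a variance.} We pass from $\widetilde\tau^n_H$ to $\tau^n_H$ by changing the distribution of
one $x_v$ at a time. Consider one such change, and assume for ease of notation that $v\in V_1$. Write
$y=(x_u)_{u\in V_2\cup\dots\cup V_d}$, and for $a\in T_1$ of length at most $n$ put
\[ \Gamma_a(y)=\ave_{x\in T_1(n|a)}\prod_{(u_2,\dots,u_d):\,(v,u_2,\dots,u_d)\in H}X_{(x,x_{u_2},\dots,x_{u_d})}. \]
The other factors in \eqref{e-tau} lie in $[0,1]$ and do not involve $x_v$. So the change is at most
$\ave_y|\Gamma_v(y)-\Gamma_{c(v)}(y)|$ in absolute value. At every stage, the distribution of $y$ has density bounded
independently of $n$ with respect to the distribution used in \eqref{e-tau}. Also, $v$ is one of the $b_1^{j-k}$
elements of $T_1(j|c(v))$. By the Cauchy--Schwarz inequality it suffices to prove that
\[ \Delta_n=\ave_Q\,\ave_y\,\ave_{a\in T_1(j|c(v))}\big(\Gamma_a(y)-\Gamma_{c(v)}(y)\big)^2 \]
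tends to $0$, where now $y$ is distributed as in \eqref{e-tau}.

\emph{Step 2: a monotone quantity.} For $l\in\nn$ let $Y_1=T_1(l)$, and let $Y_i=V_i\times T_i(l)$ for $i\meg 2$. Define a
hypergraph $G\subseteq Y_1\times\dots\times Y_d$, depending on $X$, as follows. The tuple
$(z_1,(u_2,z_2),\dots,(u_d,z_d))$ belongs to $G$ unless
\[ (v,u_2,\dots,u_d)\in H\quad\text{and}\quad X_{(c(v)\con z_1,\,c(u_2)\con z_2,\,\dots,\,c(u_d)\con z_d)}=0. \]
For words $\bfa=(a_1,\dots,a_d)$ of lengths at most $l$, let $G|\bfa$ be the hypergraph induced on the vertices for
which $z_i$ extends $a_i$. With $K=\{0,1\}\times V_2\times\dots\times V_d$, set
\[ Z_l(m_1,\dots,m_d)=\ave_Q\,\ave_{\bfa\in T_1(m_1)\times\dots\times T_d(m_d)}\,t(K,G|\bfa)\qquad(0\mik m_i\mik l). \]
Fix $i$, and condition on $X$, on the $a_{i'}$ with $i'\neq i$, and on the images of all classes of $K$ other than the
$i$-th. Since $K$ is a box, what remains is $\ave_{a_i}\rho(a_i)^q$. Here $q$ is the size of the $i$-th class of $K$,
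and $\rho(a_i)$ is the density above $a_i$ of a fixed subset of $Y_i$. By Jensen's inequality, $Z_l$ is nondecreasing
in each $m_i$.

Now take $l=n-k$ and $m=j-k$. For $i=1$ we have $q=2$, so $Z_l(m,0,\dots,0)-Z_l(0,\dots,0)$ is the expected variance of
$\rho(a_1)$ over $a_1\in T_1(m)$. With probability $\gamma=\prod_{i\meg 2}|V_i|^{-|V_i|}$, every
$u\in V_2\cup\dots\cup V_d$ is mapped to a vertex whose first coordinate is $u$. Conditionally on this event,
$\rho(a_1)=\Gamma_{c(v)\con a_1}(y)$ with $y$ distributed as in \eqref{e-tau}. Variances are nonnegative, so
\begin{equation}\label{e-delta}
\gamma\Delta_n\mik Z_l(m,0,\dots,0)-Z_l(0,\dots,0)\mik Z_l(m,\dots,m)-Z_l(0,\dots,0).
\end{equation}

\emph{Step 3: using stationarity.} Put $\zeta_l=Z_l(0,\dots,0)\in[0,1]$. Given $\bfa\in\otimes\bfct(r)$, the maps that fix
the words of length less than $k$ and send $c\con z$ to $c\con a_i\con z$, for $c\in T_i(k)$, form a $k$-embedding. Since
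$Q$ is $k$-stationary, $Z_l(r,\dots,r)=\zeta_{l-r}$ for all $r\mik l$. By Step 2 the sequence $(\zeta_l)$ is
nonincreasing, so it converges. The right side of \eqref{e-delta} equals $\zeta_{l-m}-\zeta_l$, and therefore tends to $0$.
\end{proof}

\subsection{The product formula}

\begin{prop}\label{p-product}
For every finite $F\subseteq\otimes\bfct$ and every $j\meg k$,
\begin{equation}\label{e-product}
Q[F]=\ave_Q\Big[X_{F_{<j}}\prod_{l\meg j}\Phi_{F(l)}\Big].
\end{equation}
\end{prop}

\begin{proof}
We use induction on the number of $l\meg j$ with $F(l)\neq\varnothing$. If there are none, the formula is trivial.
Otherwise we may increase $j$ so that $H=F(j)$ is nonempty. Let $R=\prod_{l>j}\Phi_{F(l)}$ and $n\meg j$.

For each $i$ and $v\in T_i(j)$ choose $x_v\in T_i(n|v)$ uniformly and independently. Let $\iota$ fix the words of length
less than $j$ and send $v\con z$ to $x_v\con z$. This is a $k$-embedding, and it maps each $F(l)$, $l\meg j$, to an
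isomorphic marked hypergraph. Stationarity and the inductive hypothesis, applied to $\iota(F)$ and $n+1$, give
\[ Q[F]=Q[\iota(F)]=\ave_Q\big[X_{F_{<j}}X_{\iota(H)}R\big]. \]
Averaging over $(x_v)$, we get $Q[F]=\ave_Q[X_{F_{<j}}\widetilde\tau^n_HR]$. Now let $n\to\infty$ in $M$ and apply Lemma
\ref{l-forget}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{c-move}
If $|F|\mik n$, then there is $F'\subseteq\Lambda_{k+2n}$ with $Q[F']=Q[F]$, $|F'|=|F|$, $\beta(F')=\beta(F)$ and, for
nonempty $F$, $s(F')=s(F)$.
\end{cor}

\begin{proof}
At most $n$ of the sets $F(l)$, $l\meg k$, are nonempty, and each has at most $n$ vertices per class. Every mark has at
least $n$ extensions on each of the levels $k+n,\dots,k+2n-1$. Keep $F_{<k}$, and place marked copies of these sets on
distinct levels in that range. By \eqref{e-product} with $j=k$, the value of $Q$ does not change.
\end{proof}

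\begin{cor}\label{c-sid}
For every nonempty finite $F$ we have $Q[F]\meg Q[\Lambda_{k+1}]^{s(F)}$.
\end{cor}

\begin{proof}
Let $H_1,\dots,H_r$ be the nonempty sets among the $F(l)$, $l\meg k$, and let $s=s(F)\meg|F|\meg r$. We may assume that
$r\meg 1$. Let $K$ be the marked box $\otimes\bfct(k)$. For $n\meg k$ put $Y_i=\prod_{c\in T_i(k)}T_i(n|c)$, and let $G_n$
consist of those $(y_1,\dots,y_d)\in Y_1\times\dots\times Y_d$ such that
\[ X_{(y_1(c_1),\dots,y_d(c_d))}=1\quad\text{for all }(c_1,\dots,c_d)\in K. \]
Then $\dens(G_n)=\tau^n_K$. Moreover $\tau^n_H\meg t(H,G_n)$ for every marked $H$: if $v\mapsto y_v$ is a uniformly random
map, then the nodes $x_v=y_v(c(v))$ are distributed as in \eqref{e-tau}. Hence
\[ \tau^n_{H_1}\cdots\tau^n_{H_r}\meg t(F,G_n)\meg(\tau^n_K)^s. \]
The subset of $[0,1]^{r+1}$ defined by $(a_1\cdots a_r)^{1/r}\meg x^{s/r}$ is closed and convex, since the left side is
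concave and the right side is convex. Fact \ref{f-convex} gives $\Phi_{H_1}\cdots\Phi_{H_r}\meg\Phi_K^s$. By
\eqref{e-product} and Jensen's inequality,
\[ Q[F]\meg\ave_Q\big[X_{\Lambda_k}\Phi_K^s\big]\meg\big(\ave_Q[X_{\Lambda_k}\Phi_K]\big)^s=Q[\Lambda_{k+1}]^s.\qedhere \]
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Fix $\psi$ as in Theorem \ref{t2}, and for nonempty finite $F$ put
\[ \chi(F)=\min\{\beta(F),\ \psi(|F|)s(F)\}\meg s(F). \]
Corollary \ref{c-sid} with $k=0$ gives the desired bounds for a limit law. A limit can be approximated only on
finitely many sets at a time, whereas we need one subtree that works for all $F$. We therefore show that, for a
stationary law, finitely many of the inequalities almost imply all the others.

\subsection{A finite criterion}

\begin{fact}\label{f-round}
Let $0<\delta\mik 1$. Let $(a_j)$ be finitely many elements of $\nn$, not all zero, and let $(\omega_j)$ be positive
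weights. Put $m=\sum\omega_j$ and $A=\sum\omega_ja_j$. There is an integer $r\meg 1$ such that
$A'=\sum\omega_j\lceil a_j/r\rceil$ satisfies $rA'\mik(1+\delta)A$ and $A'\mik 4m/\delta$.
\end{fact}

\begin{proof}
Take $r=\max\{1,\lfloor\delta A/m\rfloor\}\meg\delta A/(2m)$. If $r=1$, then $rA'=A$. Otherwise
$rA'\mik A+rm\mik(1+\delta)A$. In both cases $A'\mik 2A/r\mik 4m/\delta$.
\end{proof}

\begin{lem}\label{l-crit}
For every $k\in\nn$ and $\lambda>1$ there is an integer $h=h(k,\lambda)>k$ with the following property. Let
$0<\theta<1$, and let $Q$ be a $k$-stationary law with $Q[F]\meg\theta^{\chi(F)}$ for all nonempty
$F\subseteq\Lambda_h$. Then $Q[F]\meg\theta^{\lambda\chi(F)}$ for all nonempty finite $F$.
\end{lem}

\begin{proof}
Choose $0<\delta\mik 1$ with $(1+\delta)^{d+1}\mik\lambda$. Let $\mathcal{C}$ be the finite set of isomorphism types of
marked boxes with at most $4B^k/\delta$ vertices in each class, and put $m=\nu_k+\sum_{C\in\mathcal{C}}|C|$, where
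$\nu_0=0$. Choose an integer $n_0\meg 4m/\delta$ such that $\psi(n)\meg\nu_{k+1}$ for all $n>n_0$. We show that
$h=k+2n_0$ works.

By Corollary \ref{c-move}, the hypothesis implies that
\begin{equation}\label{e-small}
Q[F]\meg\theta^{\chi(F)}\quad\text{whenever }1\mik|F|\mik n_0.
\end{equation}
It also gives $Q[\Lambda_{k+1}]\meg\theta^{\nu_{k+1}}$. So for $|F|>n_0$, Corollary \ref{c-sid} yields
$Q[F]\meg\theta^{\psi(|F|)s(F)}$. It remains to prove that $Q[F]\meg\theta^{\lambda\beta(F)}$ for all $F$. Replacing each
$F(l)$ by the product of its projections, we may assume that every nonempty $F(l)$ is a box. Then $\beta(F)=|F|$.

\emph{Step 1: reducing the size of the boxes.} We claim that for every marked box $H$ there are $C\in\mathcal{C}$ and an
integer $\rho\meg 1$ such that
\begin{equation}\label{e-blow}
\rho|C|\mik(1+\delta)^d|H|\quad\text{and}\quad\Phi_H\meg\Phi_C^{\rho}\ \text{ almost surely.}
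\end{equation}
Let $q_{i,c}$ be the number of vertices in the $i$-th class of $H$ with mark $c$. For each $i$, apply Fact
\ref{f-round} to $(q_{i,c})_{c\in T_i(k)}$ with unit weights, obtaining an integer $r_i$. Let $C$ be the marked box with
$\lceil q_{i,c}/r_i\rceil$ vertices of mark $c$ in the $i$-th class, and let $\rho=r_1\cdots r_d$. Then $C\in\mathcal{C}$,
and the first inequality in \eqref{e-blow} holds.

Let $\widehat C$ arise from $C$ by replacing each vertex in the $i$-th class with $r_i$ vertices of the same mark. It
contains a copy of $H$, so $\tau^n_H\meg\tau^n_{\widehat C}$. Regard the tuple of nodes assigned to the $i$-th class of
$C$ as a single vertex. Then $\tau^n_C$ is the density of a hypergraph $G$, and $\tau^n_{\widehat C}=t(K,G)$, where $K$ is
the box with class sizes $r_1,\dots,r_d$. Lemma \ref{l-holder} gives $\tau^n_H\meg(\tau^n_C)^\rho$, and the claim follows
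from Fact \ref{f-convex}.

\emph{Step 2: reducing the number of boxes.} Apply \eqref{e-blow} to each nonempty $F(l)$ with $l\meg k$. By
\eqref{e-product} we obtain numbers $a_C\in\nn$ such that
\[ Q[F]\meg\ave_Q\Big[X_{F_{<k}}\prod_{C\in\mathcal{C}}\Phi_C^{a_C}\Big],\qquad
A:=|F_{<k}|+\sum_{C\in\mathcal{C}}a_C|C|\mik(1+\delta)^d|F|. \]
Apply Fact \ref{f-round} to the numbers $\mathbf{1}_F(\bft)$, $\bft\in\Lambda_k$, with weights $1$, together with the
numbers $a_C$ with weights $|C|$. We get $r\meg 1$ such that, with $a'_C=\lceil a_C/r\rceil$,
\[ A':=|F_{<k}|+\sum_{C\in\mathcal{C}}a'_C|C|\mik n_0\quad\text{and}\quad rA'\mik(1+\delta)A\mik\lambda|F|. \]
Let $F'$ consist of $F_{<k}$ and $a'_C$ marked copies of each $C\in\mathcal{C}$, placed on distinct levels above $k$. Then
$|F'|=\beta(F')=A'$. By Jensen's inequality, \eqref{e-product} and \eqref{e-small},
\[ Q[F]\meg\ave_Q\Big[\Big(X_{F_{<k}}\prod_{C\in\mathcal{C}}\Phi_C^{a'_C}\Big)^r\Big]\meg Q[F']^r\meg\theta^{rA'}
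\meg\theta^{\lambda|F|}.\qedhere \]
\end{proof}

\subsection{The recursive construction}

We now prove both theorems. Let $P$ be the law of $(\mathbf{1}_{A_\bft})_{\bft\in\otimes\bfct}$. Choose
$\ee>\theta_0>\theta_1>\dots>\theta$, and $\lambda_k>1$ with $\theta_k^{\lambda_k}>\theta_{k+1}$. Let
$h_k=h(k+1,\lambda_k)$ be given by Lemma \ref{l-crit}. For each $k$ we select a $k$-embedding $\iota_k$ so that
$P_k=P^{\iota_0\circ\dots\circ\iota_k}$ satisfies the following condition.
\begin{enumerate}
\item[(C$_k$)] $P_k[\iota(F)]\meg\theta_k^{\chi(F)}$ for all $k$-embeddings $\iota$ and all nonempty $F\subseteq\Lambda_{h_k}$.
\end{enumerate}

Let $Q$ be a $0$-limit of $P$. Then $Q[\Lambda_1]\meg\ee$, so Corollary \ref{c-sid} gives
$Q[F]\meg\ee^{s(F)}>\theta_0^{\chi(F)}$ for all nonempty finite $F$. As $\Lambda_{h_0}$ is finite, the definition of a
$0$-limit provides $\iota_0$.

Suppose that (C$_k$) holds, and let $Q$ be a $(k+1)$-limit of $P_k$. Every $(k+1)$-embedding is a $k$-embedding, so
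$Q[F]\meg\theta_k^{\chi(F)}$ for all nonempty $F\subseteq\Lambda_{h_k}$. By Lemma \ref{l-crit},
\[ Q[F]\meg\theta_k^{\lambda_k\chi(F)}>\theta_{k+1}^{\chi(F)} \]
for all nonempty finite $F$. The definition of a $(k+1)$-limit now provides $\iota_{k+1}$ satisfying (C$_{k+1}$).

The embeddings $\iota_j$ with $j>k$ fix $\Lambda_{k+1}$. Hence the compositions $\iota_0\circ\dots\circ\iota_k$ stabilize
on every level and define an embedding $\iota_\infty$. If $\varnothing\neq F\subseteq\Lambda_{k+1}$, then
$F\subseteq\Lambda_{h_k}$ and
\[ P[\iota_\infty(F)]=P_k[F]\meg\theta_k^{\chi(F)}\meg\theta^{\chi(F)}. \]
Since $\chi$ is invariant under embeddings, the image $\bfcs$ of $\iota_\infty$ satisfies the conclusions of Theorems
\ref{t1} and \ref{t2}. \qed

\subsection{Proof of Proposition \ref{p3}}

Fix $\sigma<\sigma'<s(H)$ and a hypergraph $G_0$ of density $p$ with $t(H,G_0)<p^{\sigma'}$. Necessarily $0<p<1$. Given
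$\ee<p$, choose $j$ with $p^{j+1}<\ee\mik p^j$, and let $G\subseteq Y_1\times\dots\times Y_d$ be the $j$-th tensor power of
$G_0$. Then $\dens(G)=p^j\meg\ee$, and for small $\ee$,
\[ t(H,G)=t(H,G_0)^j\mik(\ee/p)^{\sigma'}\mik\ee^\sigma. \]
Choose independent uniform points $y_{i,t}\in Y_i$ for all $i$ and $t\in T_i$. Let $A_\bft$ be the event that
$(y_{1,t_1},\dots,y_{d,t_d})\in G$. Then $\mu(\bigcap_{\bft\in F}A_\bft)=t(F,G)$ for every finite $F$, and the result
follows. \qed

\section{Proof of Theorem \ref{t4}}

In this section $K$ is the box $\prod_{i=1}^d\{0,\dots,b_i-1\}$, so that $|K|=B$.

\subsection{A splitting inequality}

Let $G\subseteq Y_1\times\dots\times Y_d$, where each $Y_i$ is partitioned into sets $Y_{i,p}$, $p<b_i$, of equal size. For
$\bfp\in K$ let $G_\bfp$ be the hypergraph induced on $Y_{1,p_1},\dots,Y_{d,p_d}$. Choose $y_{i,p}\in Y_{i,p}$ uniformly and
independently, and let $\spl(G)$ be the probability that $(y_{1,p_1},\dots,y_{d,p_d})\in G$ for all $\bfp\in K$.

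\begin{lem}\label{l-split}
Let $\bar t=\ave_{\bfp\in K}\,t(K,G_\bfp)$. Then
\[ t(K,G)\mik\bar t\quad\text{and}\quad t(K,G)\mik(1-\kappa)\,\bar t+\kappa\,\spl(G). \]
\end{lem}

\begin{proof}
Consider a uniformly random map from the vertices of $K$ to the sets $Y_i$. Let $\phi_i(p)$ be the index of the part
that receives vertex $p$ of the $i$-th class. Thus $\phi=(\phi_1,\dots,\phi_d)$ is a tuple of independent uniform
self-maps of the sets $\{0,\dots,b_i-1\}$. Let $t_\phi$ be the conditional probability, given $\phi$, that $K$ is sent
into $G$. Identify the parts of each $Y_i$ with one another. Lemma \ref{l-holder} and the inequality of arithmetic and
geometric means give
\begin{equation}\label{e-amgm}
t_\phi\mik\ave_{\bfp\in K}\,t(K,G_{\phi(\bfp)}).
\end{equation}
For fixed $\bfp$ the point $\phi(\bfp)$ is uniform in $K$, which proves the first inequality.

With probability $\kappa$ all the $\phi_i$ are bijections, and in that case $t_\phi=\spl(G)$. The complementary event is
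invariant under composing each $\phi_i$ on the left with a permutation. So $\phi(\bfp)$ is still uniform in $K$
conditionally on that event, and by \eqref{e-amgm} the conditional mean of $t_\phi$ is at most $\bar t$.
\end{proof}

\subsection{Adding a root}

For a nonempty finite $I\subseteq\nn$, let $\strong_i(I)$ be the set of strong subtrees of $T_i$ with level set $I$. The
vector strong subtrees with level set $I$ form the product $\strong(I)=\prod_i\strong_i(I)$, so any set of them is a
hypergraph. The \emph{predecessors} of $\bft\in\otimes\bfct(n)$ are the $n$ elements of $\otimes\bfct$ obtained by
truncating all coordinates to a common length less than $n$.

\begin{lem}\label{l-root}
Let $n=\min I$, $\mathcal{G}\subseteq\strong(I)$ and $J\subseteq\otimes\bfct$. Suppose that the root of every member of
$\mathcal{G}$ has at least $M$ predecessors in $J$. For $m<n$ let $\mathcal{G}_m$ be the set of
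$\bfcs\in\strong(\{m\}\cup I)$ such that $\bfcs(0)\in J$ and, for every $\bft\in\otimes\bfcs(1)$, the part of $\bfcs$ with
root $\bft$ belongs to $\mathcal{G}$. Then
\[ \dens(\mathcal{G})^B\mik\exp(-\kappa M)+\kappa\sum_{m<n}\dens(\mathcal{G}_m). \]
\end{lem}

\begin{proof}
For $m\mik n$ and $\bft\in\otimes\bfct(m)$, let $\mathcal{G}|\bft$ be the hypergraph induced by $\mathcal{G}$ on the classes
\[ Y_i=\{S\in\strong_i(I):\text{the root of $S$ extends }t_i\}, \]
and put $Z(\bft)=t(K,\mathcal{G}|\bft)$. If $m<n$, partition $Y_i$ into $b_i$ equal parts according to which $t_i\con p$
the root extends. Choosing one tree from each part is the same as choosing a member of $\strong_i(\{m\}\cup I)$ with
root $t_i$. Therefore
\[ \dens(\mathcal{G}_m)=\ave_{\bft\in\otimes\bfct(m)}\,\mathbf{1}_J(\bft)\,\spl(\mathcal{G}|\bft). \]

Let $\bfx_n$ be uniform in $\otimes\bfct(n)$, with predecessors $\bfx_0,\dots,\bfx_{n-1}$, and put
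\[ w_m=(1-\kappa)^{|\{l<m:\ \bfx_l\in J\}|}. \]
Both $w_m$ and $w_{m+1}$ are determined by $\bfx_m$. Apply the first inequality of Lemma \ref{l-split} when
$\bfx_m\notin J$, and the second when $\bfx_m\in J$. Since $w_m\mik 1$, this gives
\[ \ave\,[w_mZ(\bfx_m)]\mik\ave\,[w_{m+1}Z(\bfx_{m+1})]+\kappa\,\dens(\mathcal{G}_m). \]
Now sum over $m<n$. At one end, $w_0Z(\bfx_0)\meg\dens(\mathcal{G})^B$ by Lemma \ref{l-holder}. At the other, if
$Z(\bfx_n)\neq 0$, then $\bfx_n$ is the root of a member of $\mathcal{G}$, and so
$w_n\mik(1-\kappa)^M\mik\exp(-\kappa M)$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Let $x$ be as in \eqref{e-N}. Since $x\meg 16$ and $N\meg 2x\ln x$, we have $N\meg x\ln N$. Define
\[ M_j=\lceil\kappa^{-1}\nu_{j+1}\ln N\rceil\quad(1\mik j<k),\qquad R_j=\sum_{l=j}^{k-1}M_l\quad(1\mik j\mik k). \]
As $\nu_{j+1}=B\nu_j+1\meg 2\nu_j$, we have
\begin{equation}\label{e-R}
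R_1\mik 4\kappa^{-1}\nu_k\ln N=\tfrac12\,\ee x\ln N\mik\ee N/2.
\end{equation}
For $\omega\in\Omega$ let $D^\omega$ be the set of $\bft\in\bigcup_{n\in L}\otimes\bfct(n)$ with $\omega\in A_\bft$. Let
$D^\omega_j$ consist of the elements of $D^\omega$ with at least $R_j$ predecessors in $D^\omega$. Since $R_j=R_{j+1}+M_j$,
every element of $D^\omega_j$ has at least $M_j$ predecessors in $D^\omega_{j+1}$. For a $j$-element set $I\subseteq L$ put
\[ \mathcal{G}^\omega(I)=\{\bfcs\in\strong(I):\otimes\bfcs\subseteq D^\omega\text{ and }\bfcs(0)\in D^\omega_j\},\qquad
p(I)=\int\dens\big(\mathcal{G}^\omega(I)\big)\,d\mu(\omega). \]
We show by induction on $j\in\{1,\dots,k\}$ that some $j$-element set $I\subseteq L$ has $p(I)\meg N^{-\nu_j}$. The case
$j=k$ proves the theorem.

Each branch of $\otimes\bfct$ contains at most $R_1$ elements of $D^\omega\setminus D^\omega_1$. Averaging over a random
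branch and over $\omega$, and using \eqref{e-R}, we get
\[ \sum_{n\in L}p(\{n\})\meg\ee N-R_1\meg\ee N/2\meg 1. \]
This settles the case $j=1$.

Suppose that $|I|=j<k$ and $p(I)\meg N^{-\nu_j}$. Apply Lemma \ref{l-root} to $\mathcal{G}=\mathcal{G}^\omega(I)$,
$J=D^\omega_{j+1}$ and $M=M_j$. The set $\mathcal{G}_m$ is empty for $m\notin L$, and it is contained in
$\mathcal{G}^\omega(\{m\}\cup I)$ for $m\in L$. Integrating over $\omega$ and using Jensen's inequality, we obtain
\[ \kappa\sum_{m\in L,\ m<\min I}p(\{m\}\cup I)\meg N^{-B\nu_j}-N^{-\nu_{j+1}}\meg\tfrac12N^{-B\nu_j}. \]
The sum has at most $N$ terms and $\kappa\mik 1/2$. So one of the terms is at least $N^{-B\nu_j-1}=N^{-\nu_{j+1}}$. \qed

\subsection{Proof of Corollary \ref{c5}}

The upper bound is Theorem \ref{t4} for a one-point probability space.

For the first bound in \eqref{e-lower}, let $N$ be a positive integer with $N\mik(B/b)^{k-1}/(8\ln B)$. For each $n<N$
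choose a uniformly random subset of $\otimes\bfct(n)$ of size $\lceil B^n/2\rceil$, and let $D$ be the union of these
sets. For $n\meg 1$ the density of the chosen set is at most $3/4$. Hence the last level of the level product of a given
vector strong subtree of height $k$ lies in $D$ with probability at most $(3/4)^{B^{k-1}}$. The number of possible last
levels within $\Lambda_N$ is at most
\[ N\prod_{i=1}^d b_i^{Nb_i^{k-1}}\mik B^{2Nb^{k-1}}\mik\exp(B^{k-1}/4). \]
Since $\frac34\exp(1/4)<1$, some choice of $D$ contains none of them.

For the second bound, let $N=\lfloor 1/(2\ee)\rfloor$ and choose $n$ with $B^n\meg 1/\ee$. Take disjoint sets
$C_0,\dots,C_{N-1}\subseteq\otimes\bfct(n)$ of size $\lceil\ee B^n\rceil\mik 2\ee B^n$. Let $D$ consist of the extensions of
the elements of $C_j$ to level $n+j$, for $j<N$. Then $D$ has density at least $\ee$ on $N$ levels, and no element of
$D$ has a predecessor in $D$. \qed

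\subsection{Proof of Corollary \ref{c6}}

We may assume that $W=T_{d+1}$ is the tree of words over $\{0,\dots,b_{d+1}-1\}$. Let $R$ be a uniformly random strong
subtree of $W$ with level set $\{\ell_0,\dots,\ell_{N-1}\}$. Let $\mathrm{I}_R$ be the bijection from the words of length
less than $N$ onto $R$ for which $\mathrm{I}_R(u\con p)$ extends $\mathrm{I}_R(u)\con p$. For $n<N$ and
$(\bft,u)\in\otimes\bfct(n)\times T_{d+1}(n)$, let $A_{(\bft,u)}$ be the event that $\mathrm{I}_R(u)\in D(\bft)$.

If $u$ is uniform in $T_{d+1}(n)$, then $\mathrm{I}_R(u)$ is uniform in $W(\ell_n)$. So Theorem \ref{t4} applies to the $d+1$
trees, with $k=2$ and $L=\{0,\dots,N-1\}$. Let $L'=\{m<n\}$ be the set it provides.

If $U$ is uniform in $\strong_{d+1}(L')$, then the root $w$ of $\mathrm{I}_R(U)$ is uniform in $W(\ell_m)$. Given $w$, the
other nodes of $\mathrm{I}_R(U)$ are independent and uniform in the sets $W(\ell_n|w\con p)$, $p<b_{d+1}$. The conclusion of
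Theorem \ref{t4} therefore reads
\[ \ave_{\bfcf\in\strong(L')}\,\ave_{w\in W(\ell_m)}\,\mathbf{1}_{D(\bfcf(0))}(w)\prod_{p<b_{d+1}}
\frac{\big|W(\ell_n|w\con p)\cap\bigcap_{\bft\in\otimes\bfcf(1)}D(\bft)\big|}{|W(\ell_n|w\con p)|}\meg N^{-(Bb_{d+1}+1)}. \]
Choose $\bfcf$ and $w$ for which the expression is at least its average. Every factor lies in $[0,1]$, so every factor
is at least $N^{-(Bb_{d+1}+1)}$. \qed

\begin{thebibliography}{99}

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, \emph{An approximate version of Sidorenko's conjecture},
Geom. Funct. Anal. 20 (2010), 1354--1366.

\bibitem{CLS} D. Conlon, J. Lee and A. Sidorenko, \emph{Extremal numbers and Sidorenko's conjecture}, arXiv:2307.04588.

\bibitem{DKK} P. Dodos, V. Kanellopoulos and N. Karagiannis, \emph{A density version of the Halpern--L\"auchli theorem},
arXiv:1006.2671.

\bibitem{DKT1} P. Dodos, V. Kanellopoulos and K. Tyros, \emph{Measurable events indexed by trees}, arXiv:1105.2417.

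\bibitem{DKT2} P. Dodos, V. Kanellopoulos and K. Tyros, \emph{Dense subsets of products of finite trees}, arXiv:1105.2419.

\bibitem{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, \emph{Measurable events indexed by products of trees},
arXiv:1209.4988.

\bibitem{Ha} H. Hatami, \emph{Graph norms and Sidorenko's conjecture}, Israel J. Math. 175 (2010), 125--150.

\bibitem{Ka} O. Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{Ko} V. Kova\v{c}, \emph{Bellman function technique for multilinear estimates and an application to generalized
paraproducts}, arXiv:1108.0917.

\bibitem{Lee} H. Lee, \emph{On Sidorenko exponents of hypergraphs}, arXiv:2509.08680.

\bibitem{LS} J. L. X. Li and B. Szegedy, \emph{On the logarithmic calculus and Sidorenko's conjecture}, arXiv:1107.1153.

\bibitem{Mi} K. Milliken, \emph{A partition theorem for the infinite subtrees of a tree},
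Trans. Amer. Math. Soc. 263 (1981), 137--148.

\bibitem{NS} J. Nie and S. Spiro, \emph{Sidorenko hypergraphs and random Tur\'an numbers}, arXiv:2309.12873.

\bibitem{OAI} OpenAI, \emph{A counterexample to Sidorenko's conjecture}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{PST} J. Pach, J. Solymosi and G. Tardos, \emph{Remarks on a Ramsey theory for trees},
Combinatorica 32 (2012), 473--482.

\bibitem{St} M. Stip\v{c}i\'c, \emph{$T(1)$ theorem for dyadic singular integral forms associated with hypergraphs},
arXiv:1902.10462.

\end{thebibliography}

\end{document}
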